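\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\Dk}{\mathcal D_k(\varphi^0)}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title[Sharp conditions for time-fractional evolution equations]{Time-fractional evolution equations with time-dependent constraints: sharp time regularity and admissible initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regularly a convex functional must depend on time for its time-fractional gradient flow in a Hilbert space to have strong solutions. For a memory kernel $k$, Kenmochi's condition with a concave modulus $\omega$ guarantees strong solutions for all square-integrable forces if and only if $\int_0\omega\,(-\mathrm dk)<\infty$. For the Caputo derivative of order $\alpha$, every H\"older exponent larger than $\alpha$ suffices, and the exponent $\alpha$ does not. This improves a theorem of Nakajima, which requires Lipschitz dependence and a measurable selection hypothesis. When the condition holds in both directions of time, we also characterize the initial data that admit a strong solution. We then treat Kenmochi's original condition on bounded sets, and apply the results to $p$-Laplace subdiffusion on rough moving domains.
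\end{abstract}

\maketitle

\section{Introduction}

Let $T\in(0,\infty)$, and let $H$ be a real Hilbert space, not necessarily separable, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We are given proper lower-semicontinuous convex functionals $\varphi^t\colon H\to(-\infty,\infty]$, $t\in[0,T]$, with effective domains $D(\varphi^t)$ and subdifferentials $\partial\varphi^t$. Writing $(k*w)(t)=\int_0^tk(t-s)w(s)\dd s$, we study the Cauchy problem
\begin{equation}\tag{P}\label{P}
\partial_t[k*(u-u_0)](t)+\partial\varphi^t(u(t))\ni f(t)\quad\text{in }H,\quad 0<t<T.
\end{equation}
The following assumption on the kernel is in force throughout.
\begin{itemize}
\item[(PC)] There are nonnegative nonincreasing $k,\ell\in L^1_{\rm loc}([0,\infty))$ with $k*\ell=1$ on $(0,\infty)$.
\end{itemize}
We take $k$ right-continuous and let $\mu=-\mathrm dk$ be the measure on $(0,\infty)$ with $\mu((s,t])=k(s)-k(t)$. The Caputo derivative of order $\alpha\in(0,1)$ corresponds to
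\[
k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \ell(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad \mu(\mathrm dh)=\frac{\alpha\,h^{-1-\alpha}}{\Gamma(1-\alpha)}\dd h .
\]

For the first-order derivative, the theory of gradient flows of a fixed convex functional is presented in \cite{Br}. Kenmochi \cite{K75,K81} extended it to time-dependent functionals; see also \cite{AD,Y}. His condition says that a point of $D(\varphi^s)$ can be moved into $D(\varphi^t)$, $t>s$, with a controlled displacement and a controlled increase of energy.

For a fixed functional, \eqref{P} was solved by Akagi \cite{A} through a fractional chain rule, building on the energy method of Vergara and Zacher \cite{VZ}. Li and Salgado \cite{LS} constructed solutions by minimizing movements, and nonconvex energies are treated in \cite{AN}. The closest work to ours is that of Nakajima \cite{N}, who allowed $\varphi^t$ to depend on time. He assumes a Lipschitz version (A1) of Kenmochi's condition and $u_0\in D(\varphi^0)$. He obtains a strong solution for $f\in W^{1,2}(0,T;H)$ \cite[Theorem 2.3]{N}, and for $f\in L^2(0,T;H)$ under a further hypothesis (A2), which says that the moved points can be selected measurably \cite[Theorem 2.5]{N}.

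More is known for linear equations. For the Caputo derivative and coercive forms with a fixed domain and modulus of continuity $\omega$, He, Li and Zhou \cite{HLZ} proved maximal regularity when $\int_0\omega(h)h^{-1-\alpha/2}\dd h<\infty$. They also gave a counterexample at the H\"older exponent $\alpha/2$. For linear trace spaces, see \cite{Z,CLSW}.

The purpose of this paper is to find the exact conditions for \eqref{P}. We prove that strong solutions exist for all $f\in L^2(0,T;H)$, without (A2), as soon as the modulus in Kenmochi's condition satisfies
\begin{equation}\label{dini}
\int_{(0,T]}\omega(h)\,\mu(\mathrm dh)<\infty .
\end{equation}
Conversely, for every kernel and every concave modulus violating \eqref{dini}, we construct problems without a strong solution. Thus the critical H\"older exponent for convex functionals is $\alpha$, twice the exponent for forms. We also replace $D(\varphi^0)$ by a larger class of initial data, which is the exact class when the condition holds in both directions of time. This includes the autonomous case.

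As in \cite{A,N}, the basic estimate comes from applying the subdifferential inequality under the memory integral. We express the time dependence through the Moreau--Yosida regularization, so that no point has to be selected. Conditions on this regularization are familiar in the first-order theory (cf.\ \cite{AD}). We then approximate \eqref{P} by truncating $\mu$, which preserves \eqref{dini} and gives equations that can be solved explicitly. The counterexamples follow the strategy, used for forms in \cite{F,HLZ}, of choosing the irregular solution first and the operator afterwards.

\medskip\noindent{\bf Plan of the paper.}
The results are stated in Section \ref{s:main}. Section \ref{s:pre} contains facts on convex functionals and nonlocal derivatives, and Section \ref{s:dev} contains the chain rule. The four main theorems are proved in Sections \ref{s:ex}--\ref{s:loc}. Section \ref{s:app} deals with moving domains.

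\medskip\noindent{\bf Notation.}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(0,T;H)$ or $L^2(0,T)$, and $I_Z$ for the indicator function of a convex set $Z$. We put $K=1*k$ and $L=1*\ell$. For a measure $\nu$, we set $(\nu*w)(t)=\int_{[0,t]}w(t-h)\,\nu(\mathrm dh)$. The Moreau--Yosida regularization of $\phi$ is
\[
\phi_\lambda(x)=\inf_{z\in H}\Bigl\{\phi(z)+\frac{\|z-x\|^2}{2\lambda}\Bigr\},\qquad\lambda>0.
\]
The constant $C$ may change from line to line.

\section{Main results}\label{s:main}

We use the notion of solution of \cite{N}. Let $\B v=\partial_t(k*v)$, with domain
\[
D(\B)=\{v\in L^2(0,T;H): k*v\in W^{1,2}(0,T;H),\ (k*v)(0)=0\}.
\]

\begin{definition}[Strong solutions]
Let $u_0\in H$ and $f\in L^2(0,T;H)$. A \emph{strong solution} of \eqref{P} on $[0,T]$ is a function $u$ such that $u-u_0\in D(\B)$ and $\xi:=f-\B(u-u_0)$ satisfies $\xi(t)\in\partial\varphi^t(u(t))$ for a.e.\ $t\in(0,T)$.
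\end{definition}

A \emph{Dini modulus} is a nondecreasing function $\omega\colon(0,T]\to(0,\infty)$ satisfying \eqref{dini}. By Lemma \ref{l:ker} below, $k$ is positive, every Dini modulus satisfies $\omega(0+)=0$, and $\omega(h)=h$ is a Dini modulus for every kernel. Our hypothesis is the following.

\begin{itemize}
\item[(M)] There are $h_0\in(0,T]$, a Dini modulus $\omega$ and a nondecreasing function $b\colon[0,T]\to\R$ such that
\begin{equation}\label{M}
\varphi^t_{\omega(t-s)}(x)\le\varphi^s(x)+\bigl[\omega(t-s)+b(t)-b(s)\bigr]\bigl(1+\|x\|^2+|\varphi^s(x)|\bigr)
\end{equation}
whenever $0<t-s\le h_0$ and $x\in D(\varphi^s)$. If $b$ is discontinuous, we also require $\varphi^t(x)\ge-C(1+\|x\|^2)$ for all $t$ and $x$.
\end{itemize}

\begin{remark}[Kenmochi's condition with a modulus]\label{r:A}
For a nondecreasing $\omega\ge0$, consider the condition
\begin{itemize}
\item[(A)$_\omega$] For all $s<t$ and $x\in D(\varphi^s)$ there is $z\in D(\varphi^t)$ with
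\begin{align*}
\|z-x\|&\le\omega(t-s)(1+|\varphi^s(x)|)^{1/2},\\
\varphi^t(z)&\le\varphi^s(x)+\omega(t-s)(1+|\varphi^s(x)|).
\end{align*}
\end{itemize}
If \eqref{dini} holds, then (A)$_\omega$ implies (M) with $b=0$ and the modulus $2\omega(h)+h$. To see this, use $z$ as a competitor in the infimum. It is enough to have (A)$_\omega$ for small $t-s$. Assumption (A1) of \cite{N} is the case $\omega(h)=c_1h$.
\end{remark}

The class of initial data is
\[
\Dk=\{u_0\in H: N(u_0)<\infty\},\qquad N(u_0)=\int_0^Tk(t)\,\bigl|\varphi^0_{1/k(t)}(u_0)\bigr|\dd t .
\]
It is a kernel-dependent variant of the nonlinear interpolation classes of D.~Br\'ezis \cite{DB}. It contains $D(\varphi^0)$. It equals $H$ if $k\in L^2(0,T)$, because $|\varphi^0_\lambda(u_0)|=O(1/\lambda)$ as $\lambda\to0$.

\begin{theorem}[Existence of strong solutions]\label{t:ex}
Assume \textup{(M)}. For every $u_0\in\Dk$ and $f\in L^2(0,T;H)$, problem \eqref{P} has a unique strong solution $u$, and
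\begin{equation}\label{est}
\|\B(u-u_0)\|_2^2+\bigl\|k*|\varphi^\bullet(u)|\bigr\|_{L^\infty(0,T)}\le C\bigl(1+\|u_0\|^2+N(u_0)+\|f\|_2^2\bigr),
\end{equation}
where $C$ does not depend on $u_0$ and $f$. If moreover $u_0\in D(\varphi^0)$ and $\ell*\|f\|^2\in L^\infty(0,T)$, then
\begin{equation}\label{reg}
\varphi^\bullet(u)\in L^\infty(0,T),\qquad \ell*\|\B(u-u_0)\|^2\in L^\infty(0,T),
\end{equation}
and $u\in C([0,T];H)$ with $u(0)=u_0$.
\end{theorem}

This contains Theorems 2.3 and 2.5 of \cite{N}. The class of forces in the second assertion includes $L^\infty(0,T;H)$. For the Caputo derivative it is the class used in \cite{LS} for a fixed functional.

The next theorem shows that \eqref{dini} cannot be weakened in either inequality of (A)$_\omega$.

\begin{theorem}[Necessity of the Dini condition]\label{t:sharp}
Let $\dim H=\infty$. Let $\omega\colon[0,T]\to[0,\infty)$ be continuous, concave and nondecreasing, with $\omega(0)=0$, and suppose that \eqref{dini} fails.
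\begin{itemize}
\item[(i)] There are functionals $\varphi^t\ge0$ with a common domain, on which $|\varphi^t-\varphi^s|\le\omega(|t-s|)$, such that $\varphi^0(0)=0$ and \eqref{P} with $u_0=0$, $f=0$ has no strong solution on any interval $[0,\tau]$.
\item[(ii)] There are closed convex sets $Z(t)$, with $0\in Z(0)$ and Hausdorff distance $d_H(Z(t),Z(s))\le\omega(|t-s|)$, and a constant force $f$, such that \eqref{P} with $\varphi^t=I_{Z(t)}$, $u_0=0$ has no strong solution on any interval $[0,\tau]$.
\end{itemize}
\end{theorem}

Hence, for concave $\omega$ and $\dim H=\infty$, \emph{condition \textup{(A)}$_\omega$ guarantees a strong solution for all $u_0\in D(\varphi^0)$ and $f\in L^2(0,T;H)$ if and only if \eqref{dini} holds}. In the Caputo case, $h^\theta$ is sufficient exactly when $\theta>\alpha$. A modulus that behaves like $h^\alpha|\log h|^{-q}$ near $0$ is sufficient exactly when $q>1$. These statements concern the whole class of convex functionals; subclasses may need less, as \cite{HLZ} shows.

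\begin{theorem}[Characterization of the initial data]\label{t:data}
Assume that both $(\varphi^t)$ and $(\varphi^{T-t})$ satisfy \textup{(M)}. For $u_0\in H$ the following are equivalent:
\begin{itemize}
\item[(i)] $u_0\in\Dk$;
\item[(ii)] \eqref{P} has a strong solution for every $f\in L^2(0,T;H)$;
\item[(iii)] \eqref{P} has a strong solution for some $f\in L^2(0,T;H)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:data}
In the Caputo case, (i) reads $\int_0^1\lambda^{1/\alpha-2}|\varphi^0_\lambda(u_0)|\dd\lambda<\infty$. This is no restriction if $\alpha<1/2$. If $\alpha>1/2$ and $\varphi^0(x)=\frac12\|A^{1/2}x\|^2$ with $A\ge0$ self-adjoint, the spectral theorem gives the linear trace space $D(A^{1-1/(2\alpha)})$.

The hypothesis on $(\varphi^{T-t})$ cannot be omitted. If $\varphi^0=I_{\{0\}}$ and $\varphi^t=0$ for $t>0$, then (M) holds and (ii) is true for every $u_0$. However, $\Dk=\{0\}$ when $k\notin L^2(0,T)$.
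\end{remark}

Kenmochi's original condition \cite{K81} is imposed only on bounded sets:
\begin{itemize}
\item[(K)] For each $R>0$ there are $a_R\in W^{1,2}(0,T)$ and $c_R\in W^{1,1}(0,T)$ such that (A)$_\omega$ holds for $\|x\|\le R$, with $\omega(t-s)$ replaced by $|a_R(t)-a_R(s)|$ in the first inequality and by $|c_R(t)-c_R(s)|$ in the second.
\end{itemize}
We shall see that (K) implies the following local form of (M).
\begin{itemize}
\item[(M)$_{\rm loc}$] One has $\varphi^t(x)\ge-C(1+\|x\|)$ for all $t$ and $x$. For each $R>0$ there are a Dini modulus $\omega_R$ and a nondecreasing $b_R$ for which \eqref{M} holds whenever $s<t$, $x\in D(\varphi^s)$ and $\|x\|\le R$.
\end{itemize}

\begin{theorem}[Conditions on bounded sets]\label{t:loc}
\leavevmode
\begin{itemize}
\item[(i)] Assume \textup{(K)} or \textup{(M)}$_{\rm loc}$. Let $u_0\in D(\varphi^0)$, and let $f\in L^2(0,T;H)$ satisfy $\ell*\|f\|\in L^\infty(0,T)$. Then \eqref{P} has a unique strong solution. If $\ell\in L^2(0,T)$, this applies to every $f\in L^2(0,T;H)$.
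\item[(ii)] If $\ell\notin L^2(0,T)$, there are a family satisfying \textup{(K)} on $H=\R$, a point $u_0\in D(\varphi^0)$ and $f\in L^2(0,T)$ for which \eqref{P} has no strong solution on $[0,T]$.
\end{itemize}
\end{theorem}

For the Caputo derivative, (K) therefore gives strong solutions for all square-integrable forces exactly when $\alpha>1/2$.

\section{Preliminaries}\label{s:pre}

\subsection{Subdifferential operators}
Let $\phi$ be proper, lower-semicontinuous and convex. We use the following standard facts (see \cite[Chapter II]{Br}). The functional $\phi$ has an affine minorant, and $\partial\phi$ is maximal monotone. The infimum defining $\phi_\lambda(x)$ is attained at the resolvent $(\mathrm{Id}+\lambda\partial\phi)^{-1}x$, which is nonexpansive in $x$. The functional $\phi_\lambda$ is continuous and nonincreasing in $\lambda$. Finally, $\partial(\phi+\chi)=\partial\phi+\partial\chi$ if $\chi$ is a second such functional and $D(\phi)$ meets the interior of $D(\chi)$.

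If $\phi\ge0$, $\lambda\le\lambda'$ and $c\ge1$, the definition gives
\begin{equation}\label{env}
(\phi_\lambda)_{\lambda'}=\phi_{\lambda+\lambda'},\qquad \phi_\lambda\le\frac{\lambda'}{\lambda}\phi_{\lambda'},\qquad (c\phi)_\lambda\le c\,\phi_\lambda .
\end{equation}
If $\eta\in\partial\phi(y)$, then regularizing the inequality $\phi\ge\phi(y)+(\eta,\cdot-y)$ gives
\begin{equation}\label{sub}
(\eta,y-x)\ge\phi(y)-\phi_\lambda(x)-\frac\lambda2\|\eta\|^2\qquad(x\in H,\ \lambda>0).
\end{equation}

\subsection{Nonlocal time-differential operators}

\begin{lemma}\label{l:ker}
The kernel $k$ is positive and unbounded; in particular $\mu((0,T])=\infty$. For all $r,t>0$,
\begin{gather}
k(r)L(r)\le1,\qquad K(r)L(r)\le2r,\qquad\int\min(h,r)\,\mu(\mathrm dh)\le K(r),\label{ker1}\\
\Bigl|\int_0^t\ell(s)\ee^{\pm is/r}\dd s\Bigr|\le3L(r).\label{ker2}
\end{gather}
\end{lemma}

\begin{proof}
If $k$ or $\ell$ were bounded, $(k*\ell)(t)$ would tend to $0$ as $t\to0$. Suppose that $t_0=\inf\{t:k(t)=0\}$ is finite. Then
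\[
0=(k*\ell)(t_0)-(k*\ell)(t_0+1)=\int_0^{t_0}k(s)[\ell(t_0-s)-\ell(t_0+1-s)]\dd s .
\]
The integrand is nonnegative, so $\ell(r)=\ell(r+1)$ for a.e.\ $r\in(0,t_0)$. This would make $\ell$ bounded.

The three bounds in \eqref{ker1} follow from $1=(k*\ell)(r)\ge k(r)L(r)$, from $K(r)L(r)\le\int_0^{2r}k*\ell$, and from $\int\min(h,r)\,\mu(\mathrm dh)=\int_0^r\mu((s,\infty))\dd s$. In \eqref{ker2}, the part $s\le r$ contributes at most $L(r)$. Since $\ell$ is nonincreasing, integration by parts bounds the rest by $2r\ell(r)\le2L(r)$.
\end{proof}

By (PC), $v\in D(\B)$ and $\B v=g$ if and only if $v=\ell*g$ with $g\in L^2(0,T;H)$. For $n>1/T$, let $k_n(t)=k(\max(t,1/n))$, and let $\mu_n$ be the restriction of $\mu$ to $(1/n,\infty)$. Then $k_n\le k$ and $k_n\to k$ in $L^1(0,T)$. For integrable $w$, scalar or $H$-valued, we have
\begin{equation}\label{Bn}
\begin{split}
\B_nw(t):=\partial_t(k_n*w)(t)&=k(1/n)w(t)-(\mu_n*w)(t)\\
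&=k_n(t)w(t)+\int_{(0,t]}[w(t)-w(t-h)]\,\mu_n(\mathrm dh).
\end{split}
\end{equation}
We work with Borel representatives. By Fubini's theorem, a property that holds at a.e.\ time holds at $t-h$ for $\mathrm dt\otimes\mu$-a.e.\ $(t,h)$ with $h<t$.

\begin{lemma}\label{l:B}
Let $v\in D(\B)$ and $g=\B v$. Let $\tilde v$ be the convolution on $\R$ of $\ell1_{(0,T)}$ and $g1_{(0,T)}$, so that $\tilde v=v$ on $(0,T)$.
\begin{itemize}
\item[(i)] For $0<\varepsilon<\delta\le T$,
\[
\Bigl\|\int_{(\varepsilon,\delta]}[\tilde v-\tilde v(\cdot\pm h)]\,\mu(\mathrm dh)\Bigr\|_{L^2(\R;H)}\le12\|g\|_2 .
\]
\item[(ii)] $\B_nv\to\B v$ in $L^2(0,T;H)$.
\item[(iii)] $\langle\B_nw,w\rangle\ge k(T)\|w\|_2^2$ for all $w\in L^2(0,T;H)$, and $\langle\B v,v\rangle\ge k(T)\|v\|_2^2$.
\item[(iv)] $\|kv\|_2\le5\|g\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function in (i) is obtained from $g1_{(0,T)}$ by the Fourier multiplier
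\[
\int_{(\varepsilon,\delta]}(1-\ee^{\pm i\sigma h})\,\mu(\mathrm dh)\cdot\int_0^T\ell(s)\ee^{-i\sigma s}\dd s .
\]
With $r=1/|\sigma|$, Lemma \ref{l:ker} bounds its modulus by $(2K(r)/r)\cdot3L(r)\le12$. Plancherel's theorem gives (i).

On $(0,T)$ we have $\B_nv=k(T)v+\int_{(1/n,T]}[\tilde v-\tilde v(\cdot-h)]\,\mu(\mathrm dh)$. The multipliers converge pointwise as $n\to\infty$, so $\B_nv$ converges in $L^2$. The limit is $\B v$ because $k_n*v\to k*v$. This proves (ii).

Young's inequality gives $\|\mu_n*w\|_2\le(k(1/n)-k(T))\|w\|_2$. Together with \eqref{Bn} and (ii), this proves (iii).

For (iv), use $k(t)\ell(t/2)\le2k(t)L(t)/t\le2/t$ to get
\[
k(t)\|v(t)\|\le\frac2t\int_0^t\|g(s)\|\dd s+\int_{t/2}^tk(t)\ell(t-s)\|g(s)\|\dd s .
\]
By Hardy's inequality, the first term has $L^2$-norm at most $4\|g\|_2$. The kernel of the second has integral at most $k(t)L(t)\le1$ in $s$, and at most $k(s)L(s)\le1$ in $t$. Schur's test bounds that term by $\|g\|_2$.
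\end{proof}

By (iii) and the monotonicity of $\partial\varphi^t$, strong solutions are unique on every interval $[0,\tau]$, for any family $(\varphi^t)$. This is also contained in \cite[Theorem 2.2]{N}.

\begin{lemma}\label{l:comp}
Let $E\in L^1(0,T)$. Suppose that $\B_nE\le F_n$ a.e.\ and $F_n\to F$ in $L^1(0,T)$. Then $k*E\le1*F$ and $E\le\ell*F$ a.e.
\end{lemma}

\begin{proof}
For the first claim, pass to the limit in $k_n*E\le1*F_n$. For the second, note that $\partial_t(\ell*k_n*E)=\ell*\B_nE\le\ell*F_n$. Since $\ell*k_n*E\to1*E$ in $L^1$, the left-hand side tends to $E$ in the sense of distributions.
\end{proof}

\section{Some devices}\label{s:dev}

In this section we assume (M), with $b(0)=0$.

\subsection{Normalization and measurability}

\begin{lemma}\label{l:norm}
For every sufficiently large $\gamma$, the functionals
\[
\psi^t(x)=\varphi^t(x)+\gamma(1+\|x\|^2)
\]
satisfy $\psi^t(x)\ge1+\|x\|^2+|\varphi^t(x)|$. Moreover, there are a Dini modulus $\rho$ and $h_1\in(0,T/4]$ with $\int_{(0,h_1]}\rho\dd\mu\le1/2$ such that
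\begin{align}
\psi^t_{\rho(t-s)}&\le(1+\rho(t-s))\,\ee^{b(t)-b(s)}\psi^s&&(0<t-s\le h_1),\label{N1}\\
\psi^t_{1/k(t-s)}&\le C\psi^s_{1/k(t-s)}&&(s<t),\label{N2}\\
\psi^t_\lambda&\le C_\lambda\psi^s&&(s\le t,\ \lambda>0).\label{N3}
\end{align}
\end{lemma}

\begin{proof}
We first show that $\varphi^t(x)\ge-C_0(1+\|x\|^2)$. This is assumed if $b$ is discontinuous. Otherwise, choose a partition $(t_i)$ of $[0,T]$ of mesh at most $h_0$ such that the bracket in \eqref{M} is at most $1/2$ on each subinterval. If $s\in[t_{i-1},t_i)$ and $\varphi^s(x)<0$, then
\[
\varphi^{t_i}_{\omega(T)}(x)\le\tfrac12\varphi^s(x)+\tfrac12(1+\|x\|^2).
\]
The finitely many functionals on the left, and $\varphi^T$, have affine minorants. The bound follows, and any $\gamma\ge2C_0+1$ gives the first assertion.

Choose $h_1\le\min(h_0,T/4)$ with $\gamma\omega(h_1)\le1/8$. Let $0<t-s\le h_1$ and $x\in D(\varphi^s)$, and write $\omega=\omega(t-s)$. Let $z$ attain the infimum in $\varphi^t_\omega(x)$, and put $\delta=\|z-x\|$. Then
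\[
\gamma\|z\|^2\le\gamma\|x\|^2+2\gamma\|x\|\delta+\gamma\delta^2\le\gamma\|x\|^2+8\gamma^2\omega\|x\|^2+\frac{\delta^2}{4\omega}.
\]
Adding this to \eqref{M}, we obtain
\[
\psi^t(z)+\frac{\delta^2}{4\omega}\le\bigl[1+(1+8\gamma^2)\omega+b(t)-b(s)\bigr]\psi^s(x).
\]
Thus \eqref{N1} holds with $\rho=(2+8\gamma^2)\omega$. Decreasing $h_1$ gives $\int_{(0,h_1]}\rho\dd\mu\le1/2$.

Let $h=t-s>0$. We claim that $\psi^t_\Lambda\le C\psi^s$ for some $\Lambda>0$ with $\Lambda k(h)\le C$. If $h\le h_1$, take $\Lambda=\rho(h)$ and note that
\[
\rho(h)k(h)\le\rho(T)k(T)+\int_{(h,T]}\rho\dd\mu.
\]
If $h>h_1$, split $[s,t]$ into at most $1+T/h_1$ steps of length at most $h_1$, and iterate \eqref{N1} by means of \eqref{env}. Then $\Lambda\le C$ and $k(h)\le k(h_1)$. The claim and \eqref{env} give
\[
\psi^t_{1/k(h)}\le(1+\Lambda k(h))\,\psi^t_{\Lambda+1/k(h)}\le C\psi^s_{1/k(h)},
\]
which is \eqref{N2}. Since $1/k(h)\le1/k(T)$, \eqref{N3} follows from \eqref{N2} and \eqref{env}.
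\end{proof}

Fix $\gamma$. Then $\partial\psi^t=\partial\varphi^t+2\gamma\,\mathrm{Id}$, and we write $J^t_\lambda=(\mathrm{Id}+\lambda\partial\psi^t)^{-1}$. Put
\[
Q(t)=k(t)\,\psi^0_{1/k(t)}(u_0).
\]
For $\lambda\le1/k(T)$, the minimizer in $\varphi^0_\lambda(u_0)$ has norm at most $C(1+\|u_0\|)$. This follows from nonexpansiveness, by comparison with a fixed point of the graph of $\partial\varphi^0$. Hence $0\le\psi^0_\lambda(u_0)-\varphi^0_\lambda(u_0)\le C(1+\|u_0\|^2)$, and
\begin{equation}\label{Q}
\bigl|\,\|Q\|_{L^1(0,T)}-N(u_0)\bigr|\le C(1+\|u_0\|^2),
\end{equation}
with the two quantities finite or infinite together.

\begin{lemma}\label{l:meas}
Let $\lambda>0$ and $u\in L^2(0,T;H)$. Then $J^\bullet_\lambda u\in L^2(0,T;H)$. If there is $\eta\in L^2(0,T;H)$ with $\eta(t)\in\partial\psi^t(u(t))$ a.e., then $\psi^\bullet(u)\in L^1(0,T)$.
\end{lemma}

\begin{proof}
Fix $x_0\in D(\psi^0)$. By \eqref{env} and \eqref{N3},
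\begin{equation}\label{growth}
\|J^t_\lambda x\|^2\le\psi^t_\lambda(x)\le\psi^t_{\lambda/2}(x_0)+\frac{\|x-x_0\|^2}{\lambda}\le C_\lambda(1+\|x\|^2).
\end{equation}
Fix $x$, and put $y(t)=J^t_\lambda x$ and $m(t)=\psi^t_\lambda(x)$. Both are bounded. For $0<t-s\le h_1$, let $\rho=\rho(t-s)$ and $z=J^t_\rho y(s)$. By \eqref{N1},
\[
\|z-y(s)\|^2\le C\rho,\qquad\psi^t(z)\le\psi^s(y(s))+C(\rho+b(t)-b(s)).
\]
Strong convexity gives $m(t)+\|z-y(t)\|^2/(2\lambda)\le\psi^t(z)+\|z-x\|^2/(2\lambda)$. Therefore
\begin{equation}\label{regul}
m(t)+\frac{\|y(t)-y(s)\|^2}{4\lambda}\le m(s)+C\sqrt{\rho(t-s)}+C(b(t)-b(s)).
\end{equation}
The bounded function $m-Cb$ thus increases by at most $C\sqrt{\rho(t-s)}$ between $s$ and $t$. As $\rho(0+)=0$, it has one-sided limits everywhere, and so does $m$. By \eqref{regul} and the Cauchy criterion, so does $y$. Hence $m$ and $y$ are uniform limits of step functions.

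Approximating $u$ by simple functions and using \eqref{growth}, we get $J^\bullet_\lambda u\in L^2$ and $\psi^\bullet_\lambda(u)\in L^1$. The last claim follows from $\psi^t(u)=\psi^t_1(u+\eta)-\frac12\|\eta\|^2$.
\end{proof}

\subsection{A fractional chain rule}

The next lemma takes the place of \cite[Lemmas 4.5 and 4.6]{N}. The weight $\ee^{-b}$ absorbs the nondecreasing part of the time dependence.

\begin{lemma}\label{l:chain}
There are a finite measure $\nu\ge0$ on $(0,T]$ and a constant $C$ with the following property. Let $u_0\in H$ and $u,\eta\in L^2(0,T;H)$, with $\eta(t)\in\partial\psi^t(u(t))$ a.e. Put $E=\ee^{-b}\psi^\bullet(u)$. Then, for all $n>1/h_1$ and a.e.\ in $(0,T)$,
\begin{equation}\label{chain}
\ee^{-b}\bigl(\B_n(u-u_0),\eta\bigr)\ge\B_nE-\nu*E-CQ-\tfrac34\ee^{-b}\|\eta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{sub} with $\phi=\psi^t$ and $y=u(t)$ in three ways. Write $P(t)=\ee^{-b(t)}\|\eta(t)\|^2$.

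For $h\le\min(h_1,t)$, take $x=u(t-h)$ and $\lambda=\rho(h)$. By \eqref{N1},
\[
\ee^{-b(t)}(\eta(t),u(t)-u(t-h))\ge E(t)-(1+\rho(h))E(t-h)-\frac{\rho(h)}2P(t).
\]
For $h_1<h\le t$, take $x=u(t-h)$ and $\lambda=1/(2k(h_1))$. By \eqref{N3},
\[
\ee^{-b(t)}(\eta(t),u(t)-u(t-h))\ge E(t)-(1+C_1)E(t-h)-\frac{P(t)}{4k(h_1)}.
\]
Finally, take $x=u_0$ and $\lambda=1/(2k_n(t))$. By \eqref{env} and \eqref{N2}, $\psi^t_\lambda\le2\psi^t_{1/k(t)}\le C\psi^0_{1/k(t)}$. Hence
\[
\ee^{-b(t)}k_n(t)(\eta(t),u(t)-u_0)\ge k_n(t)E(t)-CQ(t)-\tfrac14P(t).
\]
Integrate the first two inequalities against $\mu_n$, add the third, and use \eqref{Bn}. Each of the three contributes at most $\frac14P(t)$. We obtain \eqref{chain} with $\nu=(\rho1_{(0,h_1]}+C_11_{(h_1,T]})\mu$, which is finite by \eqref{dini}.
\end{proof}

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

By \eqref{Q}, $Q\in L^1(0,T)$. Put $S=\|Q\|_{L^1}+\|f\|_2^2$.

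\subsection{Approximate problem}
Let $n>1/h_1$ be so large that $c_n=k(1/n)-2\gamma>0$. We solve
\begin{equation}\label{app}
\B_n(u_n-u_0)+\eta_n=f+2\gamma u_n,\qquad\eta_n(t)\in\partial\psi^t(u_n(t)).
\end{equation}
By \eqref{Bn}, this is equivalent to
\[
u_n(t)=J^t_{1/c_n}\Bigl(c_n^{-1}\bigl[f(t)+k_n(t)u_0+(\mu_n*u_n)(t)\bigr]\Bigr).
\]
The right-hand side involves $u_n$ only at times before $t-1/n$. The formula therefore defines $u_n$ successively on intervals of length $1/n$. By Lemma \ref{l:meas}, $u_n\in L^2(0,T;H)$, and then $\eta_n\in L^2(0,T;H)$ by \eqref{app}.

\subsection{A priori estimate}
Let $E_n=\ee^{-b}\psi^\bullet(u_n)$. Since $\ee^{-b}\|u_n\|^2\le E_n$, Young's inequality gives
\[
\ee^{-b}(f+2\gamma u_n,\eta_n)\le\tfrac18\ee^{-b}\|\eta_n\|^2+4\|f\|^2+16\gamma^2E_n .
\]
Let $\nu_1=\nu+16\gamma^2\delta_0$, where $\delta_0$ is the Dirac mass at $0$, and let $|\nu_1|$ be its total mass. From \eqref{chain} and \eqref{app},
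\begin{equation}\label{key}
\B_nE_n+\tfrac18\ee^{-b}\|\eta_n\|^2\le\nu_1*E_n+CQ+4\|f\|^2 .
\end{equation}
As $\mu((0,T])=\infty$, we can fix $n_0$ and $\kappa>0$ with
\[
\int_{(1/n_0,T]}(1-\ee^{-\kappa h})\,\mu(\mathrm dh)\ge|\nu_1|+1.
\]
Since $E_n\ge0$, \eqref{Bn} shows for $n\ge n_0$ that
\[
\int_0^T\ee^{-\kappa t}\B_nE_n\dd t\ge(|\nu_1|+1)\int_0^T\ee^{-\kappa t}E_n\dd t .
\]
Multiply \eqref{key} by $\ee^{-\kappa t}$ and integrate. The term containing $\nu_1$ is absorbed, and we get $\|E_n\|_{L^1}+\|\eta_n\|_2^2\le CS$. With \eqref{app}, this yields
\begin{equation}\label{apri}
\|u_n\|_2^2+\|\eta_n\|_2^2+\|\B_n(u_n-u_0)\|_2^2\le CS .
\end{equation}

\subsection{Convergence of approximate solutions}
Put $v_n=u_n-u_0$ and $g_n=\B_nv_n$. Along a subsequence, $v_n\rightharpoonup v$ and $g_n\rightharpoonup g$ weakly in $L^2(0,T;H)$, and $\langle g_n,v_n\rangle\to q$. Passing to the limit in $k_n*v_n=1*g_n$ shows that $v\in D(\B)$ and $\B v=g$.

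Since $f(t)-g_n(t)\in\partial\varphi^t(u_n(t))$, monotonicity gives $\langle g_n-g_m,v_n-v_m\rangle\le0$. Letting $m\to\infty$ and then $n\to\infty$, we find $q\le\langle g,v\rangle$. By Lemma \ref{l:B}(ii) and (iii),
\[
k(T)\|v_n-v\|_2^2\le\langle g_n-\B_nv,v_n-v\rangle\longrightarrow q-\langle g,v\rangle\le0 .
\]
Thus $u_n\to u:=u_0+v$ strongly, and $\eta_n\rightharpoonup\eta:=f+2\gamma u-g$.

Let $y=J^\bullet_1(u+\eta)$. Then $y\in L^2(0,T;H)$ and $u+\eta-y\in\partial\psi^t(y)$ a.e. Hence
\[
0\le\langle\eta_n-(u+\eta-y),u_n-y\rangle\longrightarrow-\|u-y\|_2^2 .
\]
So $u=y$ and $\eta(t)\in\partial\psi^t(u(t))$ a.e. This means that $u$ is a strong solution, and uniqueness was noted after Lemma \ref{l:B}.

\subsection{Energy estimates}
The bound \eqref{apri} passes to the limit. Let $E=\ee^{-b}\psi^\bullet(u)$. From $\psi^t(u)\le\psi^t_1(u+\eta)$ and \eqref{growth} we get $\|E\|_{L^1}\le C(1+S)$.

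Apply Lemma \ref{l:chain} to $(u,\eta)$ and argue as for \eqref{key}. This gives $\B_nE\le F+\|\B_nv-\B v\|\,\|\eta\|$, where
\[
F=\nu_1*E+CQ+4\|f\|^2-\tfrac18\ee^{-b}\|\eta\|^2 .
\]
The error term tends to $0$ in $L^1$ by Lemma \ref{l:B}(ii). Lemma \ref{l:comp} gives $k*E\le1*F\le C(1+S)$. Together with \eqref{Q} and \eqref{apri}, this proves \eqref{est}.

Now let $u_0\in D(\varphi^0)$ and $\ell*\|f\|^2\in L^\infty$. Then $Q\le\psi^0(u_0)k$, so $\ell*Q\le\psi^0(u_0)$. The second assertion of Lemma \ref{l:comp} gives a constant $M$ such that
\begin{equation}\label{volt}
E+\tfrac18\ell*(\ee^{-b}\|\eta\|^2)\le M+\ell_1*E,\qquad\ell_1:=\nu_1*\ell\in L^1(0,T).
\end{equation}
Choose $\kappa$ with $\|\ee^{-\kappa t}\ell_1\|_{L^1}\le1/2$. Then $G=(\ee^{-\kappa t}E-2M)_+$ satisfies $G\le(\ee^{-\kappa t}\ell_1)*G$, and integration gives $G=0$. Hence $E$ is bounded. By \eqref{volt}, so is $\ell*\|\eta\|^2$. Since $g=f+2\gamma u-\eta$, we obtain \eqref{reg}.

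Finally, $u-u_0=\ell*g$. The function $\min(\ell,j)*g$ is continuous and vanishes at $0$, and
\[
\|\ell*g-\min(\ell,j)*g\|^2\le\|(\ell-j)_+\|_{L^1(0,T)}\,\bigl(\ell*\|g\|^2\bigr)\quad\text{a.e.}
\]
The right-hand side tends to $0$ in $L^\infty$ as $j\to\infty$. So $u$ is continuous and $u(0)=u_0$. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

\subsection{Oscillating functions}
Let $\omega'$ be the left derivative of $\omega$, which is nonnegative and nonincreasing on $(0,T]$. Put $r_j=2^{-j}T$ for $j\ge0$, and $m_j=\omega'(r_j)-\omega'(r_{j-1})\ge0$ for $j\ge1$. Then
\[
\sum_{j\ge1}m_j1_{(0,r_j]}\le\omega'\le\omega'(T)+\sum_{j\ge1}m_j1_{(0,2r_j]}\quad\text{on }(0,T].
\]
Since \eqref{dini} fails, Fubini's theorem gives $\int_0^Tk\omega'\ge\int_{(0,T]}\omega\dd\mu=\infty$. Using also $K(2r)\le2K(r)$, we obtain
\begin{equation}\label{mj}
\sum_{j\ge1}m_j\min(h,r_j)\le\omega(h),\qquad\sum_{j\ge1}m_jK(r_j)=\infty .
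\end{equation}
Define
\[
c_j=\Bigl(\frac{m_jr_j}{6L(r_j)}\Bigr)^{1/2},\qquad g_j(t)=c_j\sin(t/r_j),\qquad a_j=\ell*g_j .
\]
Then $\B a_j=g_j$, $a_j(0)=0$ and $a_j'=\ell*g_j'$. By \eqref{ker2}, $|a_j|\le3c_jL(r_j)$ and $|a_j'|\le3c_jL(r_j)/r_j$. Thus $c_j|a_j(t)-a_j(s)|\le m_j\min(|t-s|,r_j)$, and by \eqref{mj},
\begin{equation}\label{mod}
\sum_{j\ge1}c_j|a_j(t)-a_j(s)|\le\omega(|t-s|).
\end{equation}
On the other hand, \eqref{ker1} gives $c_j^2\ge m_jK(r_j)/12$. Since $\int_0^\tau\sin^2(t/r_j)\dd t\to\tau/2$, it follows that
\begin{equation}\label{div}
\sum_{j\ge1}\|g_j\|_{L^2(0,\tau)}^2=\infty\quad\text{for every }\tau\in(0,T].
\end{equation}

Let $(e_j)_{j\ge0}$ be orthonormal in $H$, and set
\[
\phi^t(x)=\sum_{j\ge1}c_j\,|(x,e_j)-a_j(t)| .
\]
This functional is convex and lower-semicontinuous, and $\phi^0(0)=0$. By \eqref{mod}, $\phi^t\le\phi^s+\omega(|t-s|)$ for all $s,t$.

In each of the two examples, suppose that $u$ is a strong solution on $[0,\tau]$ with $u_0=0$, and put $w_j=(u,e_j)-a_j$. We show that $w_j=0$ for all $j\ge1$. Then $(\B u,e_j)=g_j$, and \eqref{div} contradicts $\B u\in L^2(0,\tau;H)$. Below, inner products in time are taken over $(0,\tau)$.

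\subsection{Time-dependent energies}
Take $\varphi^t=\phi^t$ and $f=0$. Test the inclusion $-\B u\in\partial\phi^t(u)$ at the point $u-w_je_j$. This gives $(\B w_j+g_j)w_j\le-c_j|w_j|$. As $|g_j|\le c_j$, we get $\langle\B w_j,w_j\rangle\le0$. By Lemma \ref{l:B}(iii), $w_j=0$. This proves (i).

\subsection{Moving constraints}
Take $Z(t)=\{x:\phi^t(x)\le(x,e_0)\}$ and $f=-e_0$. If $x\in Z(s)$, then $x+\omega(|t-s|)e_0\in Z(t)$. This gives the bound on the Hausdorff distance. Put
\[
y=(u,e_0),\qquad y_n=y-\sum_{j>n}c_j|w_j| .
\]
Since $u(t)\in Z(t)$, we have $\sum_{j\le n}c_j|w_j|\le y_n\le y$, and $y_n\to y$ in $L^2(0,\tau)$ by dominated convergence.

The point $u-\sum_{j\le n}w_je_j-y_ne_0$ lies in $Z(t)$. Testing the inclusion $-e_0-\B u\in\partial I_{Z(t)}(u)$ at this point gives
\[
\sum_{j\le n}(\B w_j+g_j)w_j+(1+\B y)y_n\le0 .
\]
Here $\sum_{j\le n}g_jw_j+y_n\ge0$. Integrating and using Lemma \ref{l:B}(iii), we obtain
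\[
k(\tau)\sum_{j\le n}\|w_j\|_{L^2(0,\tau)}^2\le-\langle\B y,y_n\rangle\longrightarrow-\langle\B y,y\rangle\le0 .
\]
Hence all $w_j$ vanish, which proves (ii). \qed

\section{Proof of Theorem \ref{t:data}}\label{s:data}

By Theorem \ref{t:ex}, only (iii)$\Rightarrow$(i) needs proof. Choose $\gamma$ so that Lemma \ref{l:norm} applies to both families. For the reversed family, it gives a Dini modulus $\rho$, a number $h_1\le T/4$ and a nondecreasing $\beta\colon[0,T]\to\R$ such that
\begin{gather}
\psi^s_{\rho(h)}\le(1+\rho(h))\,\ee^{\beta(s+h)-\beta(s)}\psi^{s+h}\qquad(0<h\le h_1),\label{back1}\\
\psi^0_{1/k(t)}\le C\psi^t_{1/k(t)}\qquad(0<t\le T).\label{back2}
\end{gather}

Let $u$ be a strong solution. Put $v=u-u_0$, $\eta=f-\B v+2\gamma u$ and $E=\ee^\beta\psi^\bullet(u)$. Then $\eta(t)\in\partial\psi^t(u(t))$ a.e., and $E\in L^1(0,T)$ by Lemma \ref{l:meas}. We first prove that $kE$ is integrable.

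Apply \eqref{sub} with $\phi=\psi^s$, $y=u(s)$, $x=u(s+h)$ and $\lambda=\rho(h)$. By \eqref{back1},
\[
E(s)-E(s+h)\le\ee^{\beta(s)}\bigl(\eta(s),v(s)-v(s+h)\bigr)+\rho(h)\Bigl[E(s+h)+\tfrac12\ee^{\beta(s)}\|\eta(s)\|^2\Bigr].
\]
Let $\tau\in(T/4,T/2)$. Integrate over $s\in(0,\tau)$, and over $h\in(\varepsilon,h_1]$ with respect to $\mu$. On the right, the first term is bounded by $C\|\eta\|_2\|\B v\|_2$, by Lemma \ref{l:B}(i). The second is bounded because $\rho$ is a Dini modulus. Therefore
\[
\int_{(\varepsilon,h_1]}\Bigl[\int_0^hE(s)\dd s-\int_\tau^{\tau+h}E(s)\dd s\Bigr]\mu(\mathrm dh)\le C,
\]
with $C$ independent of $\varepsilon$ and $\tau$. The average over $\tau$ of the second inner integral is at most $4h\|E\|_{L^1}/T$, which is $\mu$-integrable on $(0,h_1]$. Averaging and letting $\varepsilon\to0$, we find
\[
\int_0^{h_1}(k(s)-k(h_1))E(s)\dd s=\int_{(0,h_1]}\int_0^hE(s)\dd s\,\mu(\mathrm dh)<\infty .
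\]
Thus $kE\in L^1(0,T)$.

Now use \eqref{back2}, with $u(t)$ as a competitor in $\psi^t_{1/k(t)}(u_0)$:
\[
Q(t)\le Ck(t)\psi^t(u(t))+Ck(t)^2\|v(t)\|^2 .
\]
The first term is integrable by what we have just shown, and the second by Lemma \ref{l:B}(iv). By \eqref{Q}, $u_0\in\Dk$. \qed

\section{Proof of Theorem \ref{t:loc}}\label{s:loc}

\subsection{Reduction to a ball}
We first check that (K) implies (M)$_{\rm loc}$. By the Cauchy--Schwarz inequality, \eqref{M} holds for $\|x\|\le R$ with
\[
\omega_R(h)=h,\qquad b_R(t)=\int_0^t(|a_R'|^2+|c_R'|)\dd s .
\]
As $b_R$ is continuous, the first step in the proof of Lemma \ref{l:norm} bounds $\varphi^t$ from below on every ball, uniformly in $t$. Condition (K) with $s=0$ provides points of uniformly bounded norm at which $\varphi^t$ is uniformly bounded above. Convexity along rays from these points gives $\varphi^t(x)\ge-C(1+\|x\|)$.

Assume (M)$_{\rm loc}$. Apply \eqref{M} with $s=0$ and $x=u_0$, and use the lower bound on $\varphi^t$. We obtain $R_0>0$ and points $p(t)$, with $p(0)=u_0$, such that
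\[
\|p(t)\|\le R_0/2,\qquad\varphi^t(p(t))\le C .
\]
For $R\ge R_0$, let $B_R$ be the closed ball of radius $R$ about $0$, and put $\varphi^{t,R}=\varphi^t+I_{B_R}$. Then $\partial\varphi^{t,R}=\partial\varphi^t+\partial I_{B_R}$. We claim that this family satisfies (M).

Let $x\in D(\varphi^s)\cap B_R$ and $\omega=\omega_R(t-s)$. Let $z$ attain the infimum in $\varphi^t_\omega(x)$, and put
\[
\delta=\|z-x\|,\qquad\theta=\frac{2\delta}{R+2\delta},\qquad z'=(1-\theta)z+\theta p(t).
\]
Then $\|z'\|\le(1-\theta)(R+\delta)+\theta R/2=R$ and $\|z'-x\|\le4\delta$. By convexity and the lower bound,
\[
\varphi^t(z')\le\varphi^t(z)+C\theta(1+R+\delta)\le\varphi^t(z)+C_R\delta\le\varphi^t(z)+\frac{\delta^2}{4\omega}+C_R^2\omega .
\]
Hence $(\varphi^{t,R})_{32\omega}(x)\le\varphi^t_\omega(x)+C_R^2\omega$. So (M) holds with the modulus $(32+C_R^2)\omega_R$.

\subsection{Removal of the ball}
Let $v$ be the strong solution for $\varphi^{t,R_0}$ with data $(u_0,0)$, and put $g=\B(v-u_0)$. By Theorem \ref{t:ex}, $\ell*\|g\|^2$ is bounded. For a.e.\ $t$, write $-g(t)=\zeta_1+\zeta_2$ with $\zeta_1\in\partial\varphi^t(v(t))$ and $\zeta_2\in\partial I_{B_{R_0}}(v(t))$. We have
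\[
(\zeta_1,v(t)-p(t))\ge-C,\qquad(\zeta_2,v(t)-p(t))\ge\tfrac12R_0\|\zeta_2\| .
\]
Therefore $\|\zeta_2\|\le G(t):=C(1+\|g(t)\|)$, and $\ell*G$ is bounded.

For $R>R_0$, let $u_R$ be the strong solution for $\varphi^{t,R}$ with data $(u_0,f)$, and put $w=u_R-v$. Since $\zeta_1\in\partial\varphi^{t,R}(v(t))$, monotonicity gives
\[
(\B w,w)\le(\|f\|+G)\|w\|\quad\text{a.e.}
\]
Let $\sigma=w/\|w\|$, with $\sigma=0$ where $w=0$. By \eqref{Bn}, $\B_n\|w\|\le(\B_nw,\sigma)$. Lemmas \ref{l:B}(ii) and \ref{l:comp} then give
\[
\|w\|\le\ell*(\B w,\sigma)\le\ell*(\|f\|+G).
\]
The right-hand side is bounded and independent of $R$. For large $R$ we thus have $\|u_R(t)\|<R$ a.e., so $u_R$ solves \eqref{P}. This proves (i).

\subsection{A counterexample}
Let $\ell\notin L^2(0,T)$. For $j\ge1$, put $U_j=(T(1-2^{-j}),T(1-2^{-j-1}))$. Since $\ell$ is not square-integrable near $0$, there is $0\le f_j\in C_c^\infty(U_j)$ with $\|f_j\|_2\le2^{-j}$ and $\ell*f_j>j+1$ at the midpoint of $U_j$. By continuity, this inequality holds on an open interval $S_j\subset U_j$.

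There is also $0\le\xi_j\in C_c^\infty(S_j)$ with $\|\xi_j\|_2\ge1$ and $\ell*\xi_j\le2^{-j}$ on $[0,T]$. Indeed, take $\xi_j(t)=\vartheta(t)\chi(nt)$, where $0\le\vartheta\in C_c^\infty(S_j)$ is nonzero. Choose $\chi\ge0$ smooth and $1$-periodic, with $\int_0^1\chi$ small and $\int_0^1\chi^2$ large. As $n\to\infty$, we have $\|\xi_j\|_2^2\to\|\vartheta\|_2^2\int_0^1\chi^2$. Moreover $\ell*\xi_j\to(\int_0^1\chi)\,\ell*\vartheta$ uniformly, by weak-$*$ convergence and equicontinuity. So a large $n$ will do.

Put $f=\sum_jf_j\in L^2(0,T)$, $\xi=\sum_j\xi_j$ and $u=\ell*(f-\xi)$. Then $u\in C^1([0,T))$, $u(0)=0$, and $u>j$ on $S_j$. Define
\[
Y(t)=\max\Bigl\{u(t),\ \log_2\frac{T}{T-t}-1\Bigr\}\quad(t<T),\qquad Y(T)=\infty,
\]
and let $\varphi^t$ be the indicator function of $\{x\in\R:x\le Y(t)\}$. For every $R$, the function $\min(Y,R)$ is Lipschitz on $[0,T]$. Hence (K) holds with $z=\min(x,Y(t))$.

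We have $u\le Y$, with equality on each $S_j$, so $\xi(t)\in\partial\varphi^t(u(t))$. Thus $u$ is the strong solution with data $(0,f)$ on $[0,\tau]$ for every $\tau<T$. By uniqueness, a strong solution on $[0,T]$ would coincide with $u$. This is impossible because $\xi\notin L^2(0,T)$, and (ii) is proved. \qed

\section{Application}\label{s:app}

Let $\alpha\in(0,1)$ and $p\in[2,\infty)$. Let $U\subset\R^d$ be bounded and open, and let $\Omega_t\subset U$, $t\in[0,T]$, be open sets. Functions in $W_0^{1,p}(\Omega_t)$ are extended by zero. With $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, we consider
\begin{equation}\tag{CDP}\label{CDP}
\begin{aligned}
\partial_t[k*(u-u_0)]-\operatorname{div}(|\nabla u|^{p-2}\nabla u)&=f&&\text{in }\Omega_t,\\
u&=0&&\text{outside }\Omega_t .
\end{aligned}
\end{equation}
An \emph{$L^2$-solution} is a function $u$ with $u-u_0\in D(\B)$, where $H=L^2(U)$, such that for a.e.\ $t$ one has $u(t)\in W_0^{1,p}(\Omega_t)$ and the equation holds in $\mathcal D'(\Omega_t)$. Set
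\[
\varphi^t(w)=\frac1p\int_U|\nabla w|^p\dd x\quad\text{if }w\in W_0^{1,p}(\Omega_t),\qquad\varphi^t(w)=\infty\quad\text{otherwise}.
\]
Then $\xi\in\partial\varphi^t(w)$ if and only if $w\in W_0^{1,p}(\Omega_t)$ and $-\operatorname{div}(|\nabla w|^{p-2}\nabla w)=\xi$ in $\mathcal D'(\Omega_t)$. So the $L^2$-solutions are exactly the strong solutions of \eqref{P}. We assume the following.

\begin{itemize}
\item[(B$'$)] There is a nondecreasing $\omega>0$ with $\int_0^T\omega(h)h^{-1-\alpha}\dd h<\infty$ such that, for all sufficiently small $t-s>0$, some $V\colon\R^d\to\R^d$ satisfies
\[
\sup|V|+\operatorname{Lip}V\le\omega(t-s),\qquad(\mathrm{Id}+V)(\Omega_s)\subset\Omega_t .
\]
\end{itemize}

In \cite[Section 8]{N} the domains are smooth and are transported by diffeomorphisms $\Theta_t$ of class $C^1$ in time. This gives (B$'$) with $\omega(h)=Ch$, on taking for $V$ an extension of $\Theta_t\circ\Theta_s^{-1}-\mathrm{Id}$.

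Condition (B$'$) requires no regularity of the boundary. For example, let $\Omega_t=\{r\sigma:|\sigma|=1,\ 0\le r<R(t,\sigma)\}$, where $R(t,\cdot)$ is lower-semicontinuous and $R$ is bounded above and away from $0$. Suppose that $R(s,\sigma)-R(t,\sigma)\le C(t-s)^\theta$ for $s<t$, with $\theta>\alpha$. Then (B$'$) holds with $V(x)=-C'(t-s)^\theta x$, cut off outside $U$.

\begin{theorem}[$L^2$-solutions on rough moving domains]
Assume \textup{(B$'$)}, and let $f\in L^2(0,T;L^2(U))$ and $u_0\in\Dk$. Then \eqref{CDP} has a unique $L^2$-solution. This covers every $u_0\in W_0^{1,p}(\Omega_0)$, and every $u_0\in L^2(U)$ if $\alpha<1/2$.

If $u_0\in W_0^{1,p}(\Omega_0)$ and $\ell*\|f\|^2$ is bounded, then $u\in C([0,T];L^2(U))\cap L^\infty(0,T;W_0^{1,p}(U))$. If $(\Omega_{T-t})$ also satisfies \textup{(B$'$)}, there is no $L^2$-solution for $u_0\notin\Dk$.
\end{theorem}

\begin{proof}
Let $t-s$ be so small that $\varepsilon=\omega(t-s)\le1/2$. For $r\in[0,1]$, the map $X_r=\mathrm{Id}+rV$ is a bi-Lipschitz bijection of $\R^d$. For $w\in C_c^\infty(\Omega_s)$, the function $z=w\circ X_1^{-1}$ is Lipschitz with compact support in $\Omega_t$. Changes of variables give
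\begin{gather*}
\varphi^t(z)\le(1-\varepsilon)^{-p}(1+\varepsilon)^d\varphi^s(w)\le(1+C\varepsilon)\varphi^s(w),\\
\|z-w\|_{L^2}\le C\|w\circ X_1-w\|_{L^2}\le C\varepsilon\int_0^1\|(\nabla w)\circ X_r\|_{L^2}\dd r\le C\varepsilon\|\nabla w\|_{L^2}.
\end{gather*}
By density, these bounds extend to $w\in W_0^{1,p}(\Omega_s)$. Since $p\ge2$ and $U$ is bounded, $\|\nabla w\|_{L^2}^2\le C(1+\varphi^s(w))$. Hence (A)$_{C\omega}$ holds for small $t-s$, and (M) follows by Remark \ref{r:A}. Theorems \ref{t:ex} and \ref{t:data} give the assertions.
\end{proof}

We do not claim that the exponent $\alpha$ is optimal for this particular equation.

\end{document}
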